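\documentclass[preprint,12pt,fleqn]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}

\newcommand{\E}{\mathrm{E}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ww}{\bs{w}}
\newcommand{\vv}{\bs{v}}
\newcommand{\qq}{\bs{q}}
\newcommand{\hh}{\bs{h}}
\newcommand{\xx}{\bs{x}}
\newcommand{\kk}{\bs{k}}
\newcommand{\el}{\bs{l}}
\newcommand{\mm}{\bs{m}}
\newcommand{\ee}{\bs{E}}
\newcommand{\om}{\bs{\omega}}
\newcommand{\al}{\bs{\alpha}}
\newcommand{\BB}{\bs{B}}
\newcommand{\NN}{\bs{N}}
\newcommand{\QQ}{\bs{Q}}
\newcommand{\UU}{\bs{U}}
\newcommand{\VV}{\bs{V}}
\DeclareMathOperator{\crl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}

\title{Global Lax representations for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

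\begin{abstract}
Morozov recently found a Lax representation for the three-dimensional Navier--Stokes equations coupled to an equation for an auxiliary vector field. We show that this auxiliary equation is unsolvable for an open dense set of rapidly decreasing flows. We then construct Lax pairs that apply to all smooth flows in $\R^3$ with bounded vorticity and to all smooth periodic flows. The Lax operator is $(\om+\hh)\cdot\nabla$, where $\om$ is the vorticity and $\hh$ is a large constant vector. Its partner is determined by the instantaneous velocity, so the Lax equation is equivalent to the vorticity equation with no additional unknowns. The eigenfunctions exist globally, and in the periodic case they form an orthonormal basis. The conditions on $\hh$ are sharp: in $\R^3$ the threshold is $|\hh|>\sup|\om|$, and on the torus exactly the Diophantine directions work. We give a planar version and prove that the torus is the only closed oriented three-manifold carrying a Lax pair of this kind.
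\end{abstract}

\begin{keyword}
Navier--Stokes equations \sep vorticity form \sep Lax representation \sep volume-preserving diffeomorphism \sep small divisors

\MSC[2020] 35Q30 \sep 37K10 \sep 37C15 \sep 58J70
\end{keyword}

\end{frontmatter}


\section{Introduction}

The vorticity of an ideal incompressible fluid is carried by a volume-preserving flow. Viscosity destroys this property: solutions of the Navier--Stokes equations need not conserve helicity, and their vortex lines can change topology \cite{ELP}. It is therefore natural to ask which of the structures based on vorticity transport survive in viscous flow.

One such structure is a \emph{Lax representation}, an overdetermined linear system whose compatibility expresses the nonlinear equation. In the geometric theory of differential coverings \cite{KV1989}, compatibility is a formal property of jets. To apply a Lax representation to a given flow one needs more. Its coefficients and eigenfunctions must exist for that flow, throughout the region occupied by the fluid.

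For the Euler equations, scalar Lax pairs were found by Li \cite{Li2001} and by Li and Yurov \cite{LiYurov2003}. Representations involving the dilation field were found by Morozov \cite{Morozov2024a,MorozovEH}. In \cite{MorozovNS} Morozov extended the latter to viscous flow by adjoining an unknown field $\vv$, the \emph{vorticity-diffusion potential}, subject to $[\om,\crl\vv]=-\Delta\om$. His theorem concerns the extended system and does not address the existence of $\vv$. Fictitious velocities that transport a diffusing field go back in plasma physics to \cite{Newcomb}. For fields without zeros they can be found by integration along field lines; see \cite{HesseSchindler}, and \cite{MarkovSizykh} for a local result on viscous vorticity. Zeros and closed field lines are known sources of obstructions \cite{Greene,HornigSchindler}. Other Lagrangian descriptions of viscous flow use diffusing labels \cite{Constantin} or averages over random flows \cite{ConstantinIyer}.

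In this paper we construct global Lax representations for the Navier--Stokes vorticity equation itself. We replace $\om$ by $\om+\hh$, where $\hh$ is a constant vector. This gives a family of linear systems that contains the system of \cite{MorozovNS} at $\hh=0$. For suitable large $\hh$ the auxiliary equation has a canonical global solution, and the auxiliary field ceases to be an unknown. Theorem~1 treats every smooth flow in $\R^3$ with bounded vorticity. Theorem~2 treats every smooth periodic flow and produces a complete orthonormal system of eigenfunctions. Neither theorem requires the flow to be small or symmetric, or the time interval to be short. The periodic case rests on the Arnold--Moser--Herman normal form for vector fields on a torus. Diophantine background fields have been used for a different purpose in magnetohydrodynamics \cite{ChenZhangZhou}.

Section~3 shows that the conditions on $\hh$ are sharp. In particular, the potential of \cite{MorozovNS} does not exist for generic rapidly decreasing flows. Section~4 gives a global version of the planar family of \cite{MorozovNS}, and Section~5 determines the closed three-manifolds on which the construction is possible.

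As in \cite{MorozovNS}, the viscous term is absorbed into a transport velocity that depends nonlocally on the flow, and the same mechanism would absorb a body force. Our Lax operator determines the vorticity, but its spectrum depends only on $\hh$. We do not claim complete integrability or any consequence for the regularity problem.


\section{Global Lax representations for the 3D Navier--Stokes equations}

\subsection{Preliminaries}

All functions and fields are smooth, and $I$ is a time interval. We write $\xx=(x,y,z)$ and $\mu=dx\wedge dy\wedge dz$, and denote by $\ee=x\,\partial_x+y\,\partial_y+z\,\partial_z$ the dilation field. A vector field acts on functions, and componentwise on maps, by $\bs a(f)=\bs a\cdot\nabla f$. Thus $[\bs a,\bs b]=(D\bs b)\,\bs a-(D\bs a)\,\bs b$, where $D$ denotes the Jacobi matrix. We use the identity $\dv[\bs a,\bs b]=\bs a(\dv\bs b)-\bs b(\dv\bs a)$, and the identity $[\bs a,\bs b]=\crl(\bs b\times\bs a)$ for divergence-free fields. The mean value over $\T^3=\R^3/2\pi\Z^3$ is denoted by $\langle\,\cdot\,\rangle$.

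\vskip 5 pt
\noindent
{\sc Lemma 1}.
{\it Let $X(t,\cdot)$, $t\in I$, be a smooth family of diffeomorphisms of $\R^n$ with $\det DX=1$, and define $\UU$ by $X_t=\UU(X)$. Then $\dv\UU=0$. A function satisfies $\psi_t=\UU(\psi)$ if and only if it is a function of $X$ alone. A vector field satisfies $\QQ_t=[\UU,\QQ]$ if and only if its components $\QQ(X)$ are functions of $X$ alone.}

\vskip 5 pt
\noindent
{\it Proof.}
In the space-time coordinates $(t,X)$ the field $\partial_t-\UU$ is the first coordinate field. This gives the last two claims. The same field preserves the form $dt\wedge dX^1\wedge\dots\wedge dX^n=dt\wedge dx^1\wedge\dots\wedge dx^n$, which gives the first.
\hfill $\Box$

\subsection{Shifted vorticity and the drift field}

We keep the conventions of \cite{MorozovNS}: the viscosity equals one, $\ww$ is minus the velocity, and $\om=\crl\ww$. The Navier--Stokes equations in vorticity form are
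\begin{equation}
\om_t=\NN(\ww),\qquad \NN(\ww):=[\ww,\om]+\Delta\om,\qquad \dv\ww=0.
\label{NS}
\end{equation}
Note that $\NN(\ww)=\crl(\om\times\ww+\Delta\ww)$.

Fix a constant vector $\hh$ and put $\BB=\om+\hh$. A \emph{drift field} for $\ww$ is a solution $\VV$ of
\begin{equation}
[\VV,\BB]=\NN(\ww),\qquad \dv\VV=0.
\label{drift}
\end{equation}
This equation contains no time derivatives. With a drift field we associate the operators $L=\BB\cdot\nabla$ and $A=\VV\cdot\nabla$, the scalar system
\begin{equation}
\psi_t=A\,\psi,\qquad L\,\psi=\lambda\,\psi,
\label{scalar}
\end{equation}
which has the form used in \cite{LiYurov2003}, and the vector system
\begin{equation}
\left\{
\begin{array}{rcl}
\crl\qq_t&=&[\VV,\crl\qq]+[\ee,\VV],\\
{}[\BB,\crl\qq]&=&\lambda\,\BB-[\ee,\BB],\\
\nabla p&=&\BB\times\VV-\om\times\ww-\Delta\ww.
\end{array}
\right.
\label{vector}
\end{equation}
For $\hh=0$ and $\VV=\ww+\crl\vv$, equation \eqref{drift} defines the vorticity-diffusion potential, and \eqref{vector} is the system of \cite[Theorem~1]{MorozovNS}.

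\vskip 5 pt
\noindent
{\sc Remark 1}.
We use the scalar system because compatibility of \eqref{vector} does not by itself imply \eqref{NS}. The second equation of \eqref{vector} is unchanged when $\BB$ is multiplied by a nonvanishing function of time. For example, take $\hh=0$, $p=0$, and $\VV=\ww=\frac12\,c(t)\,(x\,\partial_y-y\,\partial_x)$ with any $c(t)>0$. For $\QQ=\crl\qq-\ee$ the system becomes $\QQ_t=[\ww,\QQ]$, $[\partial_z,\QQ]=\lambda\,\partial_z$. The flow of $\ww$ preserves $\partial_z$ and $\mu$, so every solution of the second equation at one instant extends to a solution of the system. Yet \eqref{NS} holds only if $c$ is constant. The ``only if'' part of \cite[Theorem~1]{MorozovNS} therefore needs an additional hypothesis.

\subsection{Lax representation in the whole space}

Let $\ww$ be a divergence-free field on $\R^3$ with $\sup|\om|<|\hh|$. Choose the $z$-axis along $\hh$. Then $\BB$ is bounded and $B_3\ge|\hh|-\sup|\om|>0$. Hence the flow $\Phi_s$ of $\BB$ is complete, and each trajectory crosses the plane $\Pi=\{z=0\}$ exactly once, transversally. It follows that
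\begin{equation}
(x,y,s)\mapsto\Phi_s(x,y,0)
\label{flowbox}
\end{equation}
is a diffeomorphism of $\R^3$.

The first equation of \eqref{drift} reads $\BB(\VV)=(D\BB)\,\VV-\NN$, a linear ordinary differential equation along each trajectory. We define $\VV[\ww]$ as its unique solution on $\R^3$ with
\begin{equation}
\VV\big|_{\Pi}=\frac{1}{B_3(x,y,0)}\left(\int_0^x N_3(x',y,0)\,dx'\right)\partial_x.
\label{data}
\end{equation}
This field is divergence-free. Indeed, $\BB(\dv\VV)=-\dv\NN=0$, so it suffices to check the claim on $\Pi$. There $V_2=V_3=0$, and the third component of the equation gives
\[
V_1\,\partial_xB_3-B_3\,\partial_zV_3=N_3=\partial_x(B_3V_1).
\]
Thus $\partial_xV_1+\partial_zV_3=0$ on $\Pi$, and also $\partial_yV_2=0$. So $\VV[\ww]$ is a drift field, determined by $\ww$ at a single instant.

Our first main result is the following.

\vskip 5 pt
\noindent
{\sc Theorem 1}.
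{\it Let $\ww$ be a smooth divergence-free field on $I\times\R^3$ with $\sup_{\xx}|\om(t,\xx)|<|\hh|$ for each $t$, and let $\VV=\VV[\ww(t)]$. The following statements are equivalent:
\begin{itemize}
\item[\rm(a)] $\ww$ satisfies the Navier--Stokes equations \eqref{NS};
\item[\rm(b)] $L_t=[A,L]$;
\item[\rm(c)] system \eqref{scalar} has three global solutions, for some constants $\lambda_1,\lambda_2,\lambda_3$, whose gradients are linearly independent at every point.
\end{itemize}
If they hold, there is a smooth family $X(t,\cdot)$ of volume-preserving diffeomorphisms of $\R^3$ such that
\begin{equation}
\om+\hh=\nabla X^1\times\nabla X^2,\qquad X_t=\VV(X).
\label{Cauchy}
\end{equation}
For each $\lambda\in\mathbb{C}$ the global solutions of \eqref{scalar} are exactly the functions $\psi=e^{\lambda X^3}g(X^1,X^2)$ with $g$ smooth. For each $\lambda\in\R$ system \eqref{vector} has a smooth solution on $I\times\R^3$.}

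\vskip 5 pt
\noindent
{\it Proof.}
We proceed in three steps.

{\it Step 1.} By \eqref{drift},
\[
L_t-[A,L]=(\om_t-\NN(\ww))\cdot\nabla,
\]
so (a) and (b) are equivalent. If $\psi$ solves \eqref{scalar}, applying $\partial_t-A$ to $L\psi=\lambda\psi$ gives $(\om_t-\NN(\ww))\cdot\nabla\psi=0$. Hence (c) implies (a).

{\it Step 2.} For each $t$ define $X$ by
\[
\BB(X)=(0,0,1),\qquad
X\big|_{\Pi}=\left(\int_0^xB_3(x',y,0)\,dx',\;y,\;0\right).
\]
Since $B_3$ has a positive lower bound, $(X^1,X^2)$ maps $\Pi$ diffeomorphically onto $\R^2$. Together with \eqref{flowbox}, this shows that $X$ is a diffeomorphism of $\R^3$. It is smooth in $(t,\xx)$, by smooth dependence of the flow on $t$ and the inverse function theorem.

On $\Pi$ the matrix $DX$ is upper triangular with diagonal $(B_3,1,1/B_3)$, so $\det DX=1$ there. The field $\BB$ preserves both $\mu$ and $dX^1\wedge dX^2\wedge dX^3$. Hence $\det DX=1$ everywhere, and $\BB=\partial/\partial X^3=\nabla X^1\times\nabla X^2$.

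Define $\UU$ by $X_t=\UU(X)$. Lemma~1 gives $[\UU,\BB]=\BB_t=\om_t$. On $\Pi$ the triangular form of $DX$ gives
\[
U_3=U_2=0,\qquad B_3\,U_1=\int_0^x\partial_t\omega_3(t,x',y,0)\,dx'.
\]
Now assume (a). Then $\UU$ and $\VV$ solve the same linear equation with the same data \eqref{data}. Therefore $\UU=\VV$, which proves \eqref{Cauchy}.

{\it Step 3.} By Lemma~1, system \eqref{scalar} says that $\psi$ is a function of $X$ alone with $\partial\psi/\partial X^3=\lambda\psi$. This gives the stated general solution. For $\lambda\ne0$ the choices $g=1$, $X^1$, $X^2$ have independent gradients, so (a) implies (c).

Finally, put
\[
\QQ=\lambda\,X^3\,\frac{\partial}{\partial X^3}-(\lambda+3)\,X^1\,\frac{\partial}{\partial X^1}.
\]
Then $[\BB,\QQ]=\lambda\BB$ and $\dv\QQ=-3$, while $\QQ_t=[\VV,\QQ]$ by Lemma~1. Since $\dv(\QQ+\ee)=0$, the Poincar\'e lemma gives a field $\qq$, smooth in $(t,\xx)$, with $\crl\qq=\QQ+\ee$. It satisfies the first two equations of \eqref{vector}. The right-hand side of the third has curl $[\VV,\BB]-\NN(\ww)=0$, so $p$ exists as well.
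\hfill $\Box$

\subsection{Lax representation for periodic flows}

For periodic $\ww$ the drift field defined by \eqref{data} need not be periodic, and the search for a periodic one leads to small divisors. A vector $\al\in\R^3$ is \emph{Diophantine} if there are $\gamma,\tau>0$ such that $|\kk\cdot\al|\ge\gamma\,|\kk|^{-\tau}$ for all $\kk\in\Z^3\setminus\{0\}$. Almost every vector is Diophantine.

The next lemma is the volume-preserving case of the classical normal form of Arnold, Moser and Herman; see \cite{Moser1966,Herman} and \cite[Chapter~10]{Marmi}. We include the argument because we need smooth dependence on the field. It uses the Nash--Moser theorem \cite[Theorem~III.1.1.1]{Hamilton}: if the derivative of a smooth tame map between tame Fr\'echet spaces is invertible throughout an open set, with a smooth tame family of inverses, then the map has smooth local inverses there.

\vskip 5 pt
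\noindent
{\sc Lemma 2}.
{\it For each Diophantine $\al$ there are $r\in\mathbb{N}$ and $\delta>0$ with the following property. If $\bs b$ is a divergence-free field on $\T^3$ with $\langle\bs b\rangle=0$ and $\|\bs b\|_{C^r}<\delta$, then there is a diffeomorphism $X=\xx+\bs\xi(\xx)$, with $\bs\xi$ periodic, such that
\[
(\al+\bs b)(X)=\al,\qquad\det DX=1,\qquad\langle\bs\xi\rangle=0.
\]
The map $\bs b\mapsto\bs\xi$ is smooth.}

\vskip 5 pt
\noindent
{\it Proof.}
Let $\bs\xi$ be periodic with zero mean and small $C^1$ norm, and let $\bs c\in\R^3$. Put $X=\xx+\bs\xi$ and $\bs a=(DX)^{-1}\al$, and consider the smooth tame map $F(\bs\xi,\bs c)=\bs a-\al+\bs c$. Its derivative is
\[
DF(\bs\xi,\bs c)\,(\bs\eta,\bs d)=\bs d-(DX)^{-1}\,\bs a(\bs\eta).
\]
Since $\bs a(X)=\al$, the equation $DF(\bs\xi,\bs c)(\bs\eta,\bs d)=\bs f$ is equivalent to
\[
\al\cdot\nabla(\bs\eta\circ X^{-1})=\big(DX\,(\bs d-\bs f)\big)\circ X^{-1}.
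\]
The right-hand side has zero mean for exactly one $\bs d$, because the matrix $\langle(\det DX)\,DX\rangle$ is close to the identity. Division of Fourier coefficients by $i\,\kk\cdot\al$ then determines $\bs\eta$ up to a constant, which is fixed by $\langle\bs\eta\rangle=0$. The division loses a fixed number of derivatives. Products, compositions and inversion of diffeomorphisms are smooth tame operations \cite[Section~II.2]{Hamilton}. Hence the inverses form a smooth tame family, and $F$ has a smooth inverse near $F(0,0)=0$. Its domain contains a set $\{\|\bs b\|_{C^r}<\delta\}$.

Now let $F(\bs\xi,\bs c)=\bs b$ with $\dv\bs b=0$ and $\langle\bs b\rangle=0$. Then $\bs a=\al+\bs b-\bs c$ is divergence-free, so $\langle\bs a(\bs\xi)\rangle=0$. Averaging $\al=\bs a+\bs a(\bs\xi)$ gives $\bs c=0$. The field $\bs a$ preserves $\mu$ and $X^*\mu$, so $\det DX$ is constant along its trajectories. These are dense in $\T^3$. Thus $\det DX$ is constant, and it equals one because $X$ has degree one.
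\hfill $\Box$

\vskip 5 pt
\noindent
{\sc Theorem 2}.
{\it Let $\al$, $r$, $\delta$ be as in Lemma~2, and let $\hh=\Lambda\al$ with $\Lambda>0$. Let $\ww$ be a smooth divergence-free field on $I\times\T^3$ with $\|\om(t)\|_{C^r}<\delta\Lambda$ for each $t$. Then at each instant equation \eqref{drift} has exactly one periodic solution $\VV[\ww]$ with zero mean. For this drift field, statements {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem~1 are equivalent.

If they hold, there is a smooth family $X(t,\cdot)$ of volume-preserving diffeomorphisms of $\T^3$ such that the functions
\[
\psi_{\kk}=\exp(i\,\kk\cdot X),\qquad\kk\in\Z^3,
\]
solve \eqref{scalar} with $\lambda=i\,\kk\cdot\hh$. For each $t$ they form an orthonormal basis of $L^2(\T^3)$ with the normalized measure. For each $\lambda\in\R$ system \eqref{vector} has a smooth solution on $I\times\R^3$.}

\vskip 5 pt
\noindent
{\it Proof.}
Lemma~2 with $\bs b=\om(t)/\Lambda$ gives a smooth family $X=\xx+\bs\xi$ with $\BB(X)=\hh$ and $\det DX=1$. For a periodic field $\bs a$ let $\tilde{\bs a}=\bs a(X)\circ X^{-1}$ be its expression in the coordinates $X$. This change of coordinates preserves the divergence. It also preserves the mean of a divergence-free field, since
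\begin{equation}
\langle\tilde{\bs a}\rangle=\langle\bs a+\bs a(\bs\xi)\rangle=\langle\bs a\rangle.
\label{mean}
\end{equation}
The first equation of \eqref{drift} becomes $-\hh\cdot\nabla\tilde{\VV}=\tilde{\NN}$. As $\NN$ is the curl of a periodic field, $\tilde{\NN}$ is divergence-free with zero mean. In terms of its Fourier coefficients, the periodic solutions are
\[
\tilde{\VV}=\bs c+\sum_{\kk\ne0}\frac{i\,\tilde{\NN}_{\kk}}{\kk\cdot\hh}\,e^{i\,\kk\cdot X},\qquad\bs c\in\R^3.
\]
They are smooth and divergence-free. By \eqref{mean}, $\langle\VV\rangle=0$ exactly when $\bs c=0$.

Step~1 of the preceding proof used only \eqref{drift}, so it applies here. Assume (a), and define $\UU$ by $X_t=\UU(X)$. By Lemma~1, $\UU$ is a periodic solution of \eqref{drift}. By \eqref{mean}, $\langle\UU\rangle=\langle\bs\xi_t\rangle=0$. Hence $\UU=\VV$, and the functions $\psi_{\kk}$ solve \eqref{scalar}. They form an orthonormal basis because $X$ preserves volume. Taking for $\kk$ the three coordinate vectors gives (c).

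Finally, lift $X$ to $\R^3$ and compose it with a linear map of determinant one that sends $\hh$ to $(0,0,1)$. Step~3 of the preceding proof then gives a solution of \eqref{vector}.
\hfill $\Box$

\vskip 5 pt
In particular, $-iL(t)$ is essentially self-adjoint, with simple eigenvalues $\kk\cdot\hh$ that do not depend on $t$. The periodic problem has a nonzero solution only for these values of $-i\lambda$, so no invertible linear transformation of periodic functions removes $\lambda$ from \eqref{scalar}.

\vskip 5 pt
\noindent
{\sc Remark 2}.
With $|\hh|$ large enough, Theorem~1 applies to every smooth solution with bounded vorticity on $[0,T]\times\R^3$, and Theorem~2 to every smooth solution on $[0,T]\times\T^3$. One can also cover a whole interval $[0,T_*)$, $T_*\le\infty$, on which the relevant norm of $\om$ is only locally bounded. Choose a smooth function $\rho(t)>0$ so small that $\rho\,\om$ satisfies the required bound. Replace $\BB$ by $\hh+\rho\,\om$, and replace $\NN$ in \eqref{drift} by $\rho\,\NN+\rho'\om$, which is again a curl. Then $L_t-[A,L]=\rho\,(\om_t-\NN)\cdot\nabla$, and the proofs of all statements about \eqref{scalar} are unchanged.


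\section{Sharpness of the conditions on the shift}

Let $\mathcal S$ be the space of divergence-free Schwartz fields on $\R^3$, with the Schwartz topology.

\vskip 5 pt
\noindent
{\sc Proposition 1}.
{\it For each $\hh\in\R^3$ there is an open set $\mathcal O_{\hh}\subset\mathcal S$ of fields that have no drift field, with the following properties.
\begin{itemize}
\item[\rm(i)] $\mathcal O_0$ is dense in $\mathcal S$. Thus the vorticity-diffusion potential generically does not exist on $\R^3$.
\item[\rm(ii)] For $\hh\ne0$ the infimum of $\sup|\om|$ over $\mathcal O_{\hh}$ equals $|\hh|$. Thus the bound in Theorem~1 is optimal.
\end{itemize}}

\noindent
{\it Proof.}
The obstruction comes from a zero of $\BB$, as in \cite{Greene,HornigSchindler}. Suppose that $\BB(\xx_0)=0$ and that $S=D\BB(\xx_0)$ is invertible. If $[\VV,\BB]=\NN$ near $\xx_0$, then this equation and its first derivative give, at $\xx_0$,
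\[
S\,\VV=\NN,\qquad(\VV\cdot\nabla)D\BB+S\,D\VV-D\VV\,S=D\NN.
\]
Multiply the second relation by $S^{-1}$ and take the trace. The terms with $D\VV$ cancel, leaving
\begin{equation}
\kappa:=\mathrm{tr}\,\Big(S^{-1}\big(D\NN-(S^{-1}\NN\cdot\nabla)D\BB\big)\Big)\Big|_{\xx_0}=0.
\label{kappa}
\end{equation}
Let $\mathcal O_{\hh}$ consist of those $\ww\in\mathcal S$ for which $\BB$ has a nondegenerate zero with $\kappa\ne0$. Such fields have no drift field. The set is open, since nondegenerate zeros persist and $\kappa$ depends continuously on the 4-jet of $\ww$ at the zero.

We claim that the closure of $\mathcal O_{\hh}$ contains every $\ww$ for which $\BB$ has a zero $\xx_0$. Consider divergence-free polynomial fields that are homogeneous in $\xx-\xx_0$. The curl maps those of degree $d+1$ onto those of degree $d$: take a homogeneous vector potential and correct its divergence by a polynomial gradient. On such fields $\Delta=-\crl^2$. Each of them agrees near $\xx_0$ with a compactly supported divergence-free field, obtained by cutting off a vector potential.

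First add to $\ww$ a small multiple of a compactly supported divergence-free field whose curl is $\mathrm{diag}(1,1,-2)\,(\xx-\xx_0)$ near $\xx_0$. This keeps the zero and makes $S$ invertible. Since $\mathrm{tr}\,S=0$, there is a compactly supported divergence-free field $\ww'$ that is homogeneous of degree four near $\xx_0$ and satisfies $\Delta\crl\ww'=S\,(\xx-\xx_0)$ there. Adding $s\,\ww'$ does not change the 3-jet of $\ww$ at $\xx_0$. In \eqref{kappa} it changes only $D\NN$, by $s\,S$, so it changes $\kappa$ by $3s$. This proves the claim.

For (i), fix compactly supported divergence-free fields $\ww_1,\ww_2,\ww_3$ whose curls at the origin are the coordinate vectors. For $\ww\in\mathcal S$, the curl of
\[
\ww-\sum_{j=1}^3\omega_j(\xx_0)\,\ww_j(\,\cdot-\xx_0)
\]
vanishes at $\xx_0$. As $\om$ decreases rapidly, this field tends to $\ww$ in $\mathcal S$ when $\xx_0\to\infty$. The claim now gives density.

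For (ii), rotate and rescale any nonzero $\ww\in\mathcal S$ so that $\om=-\hh$ at a point where $|\om|$ is maximal. The claim shows that the infimum is at most $|\hh|$. The construction of $\VV[\ww]$ in Section~2.3 shows that it is at least $|\hh|$.
\hfill $\Box$

\vskip 5 pt
On the torus, no smallness assumption on $\om$ can replace the Diophantine condition.

\vskip 5 pt
\noindent
{\sc Proposition 2}.
{\it Suppose that $\hh$ is not Diophantine; the case $\hh=0$ is included. For all $r\in\mathbb N$ and $\delta>0$ there is a smooth solution of \eqref{NS} on $[0,\infty)\times\T^3$, with $\|\om(t)\|_{C^r}<\delta$ for all $t$, that has no periodic drift field at $t=0$.}

\vskip 5 pt
\noindent
{\it Proof.}
For linearly independent $\kk,\el\in\Z^3$ put $\mm=\kk\times\el$, $\theta_1=\kk\cdot\xx$, $\theta_2=\el\cdot\xx$, and
\[
\ww=\big(c_1\,e^{-|\kk|^2t}\sin\theta_1+c_2\,e^{-|\el|^2t}\sin\theta_2\big)\,\mm,
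\]
where $c_1=\eta\,|\kk|^{-r-1}|\mm|^{-1}$ and $c_2=\eta\,|\el|^{-r-1}|\mm|^{-1}$. Then $[\ww,\om]=0$, and $\ww$ solves \eqref{NS}. All partial derivatives of $\om$ of order at most $r$ are bounded by $2\eta$. We can therefore fix $\eta>0$, independently of $\kk$ and $\el$, so that $\|\om\|_{C^r}<\delta$.

We choose $\kk$ and $\el$ such that
\begin{equation}
|\el\cdot\hh|<\eta\,|\kk|^{-r-1},\qquad|\kk\cdot\hh|<\eta\,|\el|^{-r-1}.
\label{resonance}
\end{equation}
Given $\kk\ne0$, take an index $j$ with $k_j\ne0$. For each integer $R\ge1$ the pigeonhole principle gives a nonzero $\el\in\Z^3$ with $l_j=0$, $|\el|\le2R$, and $|\el\cdot\hh|\le2|\hh|/R$. Hence the first inequality holds for some $\el$, not parallel to $\kk$, with $|\el|\le C\,|\kk|^{r+1}$ and $C=C(\hh,\eta)$. The second inequality then follows from
\[
|\kk\cdot\hh|<\eta\,C^{-r-1}\,|\kk|^{-(r+1)^2}.
\]
Such a $\kk$ exists because $\hh$ is not Diophantine.

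Suppose that a periodic drift field exists at $t=0$. Then $\BB\times\VV-\Delta\ww$ is curl-free, so it equals $\nabla P+\bs c$ with $P$ periodic and $\bs c$ constant. The fields $\BB$ and $\Delta\ww$ are constant on the closed straight lines of direction $\mm$. Integration along such a line gives
\begin{equation}
\mm\cdot\Delta\ww=-\mm\cdot\bs c\qquad\text{wherever}\quad\BB\times\mm=0.
\label{lines}
\end{equation}
The condition $\BB\times\mm=0$ means $\el\cdot\BB=\kk\cdot\BB=0$, that is,
\[
c_1\,|\mm|^2\cos\theta_1=\el\cdot\hh,\qquad c_2\,|\mm|^2\cos\theta_2=-\kk\cdot\hh.
\]
By \eqref{resonance} and $|\mm|\ge1$, these equations have solutions $(\pm\theta_1,\theta_2)$ with $\sin\theta_1\ne0$. The function
\[
\mm\cdot\Delta\ww=-|\mm|^2\big(c_1|\kk|^2\sin\theta_1+c_2|\el|^2\sin\theta_2\big)
\]
takes different values at these two solutions, contrary to \eqref{lines}.
\hfill $\Box$


\section{Reduction to planar flows}

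Put $\J(a,b)=a_xb_y-a_yb_x$ and $\E(a)=x\,a_x+y\,a_y-2\,a$. For $\ww=-u_y\,\partial_x+u_x\,\partial_y$ with $u=u(t,x,y)$, equation \eqref{NS} becomes
\begin{equation}
\Delta u_t=\J(u,\Delta u)+\Delta^2u.
\label{2DNS}
\end{equation}
A constant vertical shift has no effect here, so we take $\hh=\beta\,y\,\partial_z$ and put $\zeta=\Delta u+\beta\,y$. For a drift field with stream function $W$, equation \eqref{drift} reduces to
\begin{equation}
\J(W,\zeta)=\J(u,\Delta u)+\Delta^2u.
\label{2Ddrift}
\end{equation}

For $\beta=0$ and $W=u+v$ this is the equation $\J(v,\Delta u)=\Delta^2u$ of \cite{MorozovNS}. It has no smooth solution on $\R^2$ for \emph{any} nonzero vorticity that tends to zero at infinity. Indeed, by Sard's theorem $\Delta u$ attains a regular value $c\ne0$, say $c>0$. The region $K=\{\Delta u\ge c\}$ is compact, and
\[
\int_K\J(v,\Delta u)=\oint_{\partial K}v\,d(\Delta u)=0,\qquad
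\int_K\Delta^2u=-\oint_{\partial K}|\nabla\Delta u|\,ds<0.
\]
A large $\beta$ removes this obstruction.

\vskip 5 pt
\noindent
{\sc Theorem 3}.
{\it Let $u$ be a smooth solution of \eqref{2DNS} on $I\times\R^2$ with $\sup|\nabla\Delta u(t,\cdot)|<\beta$ for each $t$. Then \eqref{2Ddrift} has a unique smooth solution $W=u+v$ that vanishes at $x=0$. For every $G\in C^\infty(\R)$ and $\varepsilon\in\{0,1\}$ the system
\begin{equation}
\left\{
\begin{array}{rcl}
q_t&=&\J(W,q)+\varepsilon\,\E(W),\\
\J(\zeta,q)&=&G(\zeta)-\varepsilon\,\E(\zeta),\\
p_x&=&-v_x\,\zeta+\Delta u_y,\\
p_y&=&-v_y\,\zeta-\Delta u_x+\beta\,u
\end{array}
\right.
\label{2DLax}
\end{equation}
has a smooth solution on $I\times\R^2$.}

\vskip 5 pt
At $\beta=0$, system \eqref{2DLax} is the family of \cite[Theorem~2]{MorozovNS}, with its two numerical parameters absorbed into $G$.

\vskip 5 pt
\noindent
{\it Proof.}
The field $\J(\,\cdot\,,\zeta)=\zeta_y\,\partial_x-\zeta_x\,\partial_y$ is bounded, and its first component has a positive lower bound. Each of its trajectories therefore crosses the line $x=0$ exactly once. Integration along trajectories gives $W$, and also a function $\sigma$ with $\J(\sigma,\zeta)=1$ and $\sigma|_{x=0}=0$. Since $y\mapsto\zeta(t,0,y)$ is a diffeomorphism of $\R$, the map $(\sigma,\zeta)$ is an area-preserving diffeomorphism of $\R^2$.

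Equations \eqref{2DNS} and \eqref{2Ddrift} give $\zeta_t=\J(W,\zeta)$. Applying $\partial_t-\J(W,\cdot\,)$ to $\J(\sigma,\zeta)=1$, we find that $\sigma_t-\J(W,\sigma)$ is constant along the trajectories. It vanishes at $x=0$, where $\sigma_t=\sigma_y=W_y=0$, and hence everywhere.

Write $H_a=\J(a,\cdot\,)$ and $\ee_2=x\,\partial_x+y\,\partial_y$. Then $[H_a,H_b]=H_{\J(a,b)}$ and $[\ee_2,H_a]=H_{\E(a)}$. In the coordinates $(\sigma,\zeta)$ put
\[
\QQ=\big(G(\zeta)+2\,\varepsilon\,\zeta\big)\,\partial_\zeta-G'(\zeta)\,\sigma\,\partial_\sigma.
\]
Since $\dv\QQ=2\varepsilon$, we have $\QQ=\varepsilon\,\ee_2-H_q$ for a smooth function $q$. The relation $\QQ(\zeta)=G(\zeta)+2\varepsilon\zeta$ is the second equation of \eqref{2DLax}. By Lemma~1, $\QQ_t=[H_W,\QQ]$. This is the first equation up to a function of $t$, which we remove by adding a function of $t$ to $q$. The last two equations are compatible when $\J(v,\zeta)=\Delta^2u-\beta\,u_x$, and this is \eqref{2Ddrift}.
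\hfill $\Box$


\section{Generalization to closed manifolds}

Let $M$ be a closed connected oriented Riemannian three-manifold with volume form $\mu$. With the Hodge Laplacian as the viscous term, the vorticity equation is \eqref{NS} with $\NN(\ww)=[\ww,\om]-\crl^2\om$. We now allow the shift $\hh$ to be any divergence-free field.

Call $\hh$ \emph{admissible} if a drift field $\VV[\ww]$ can be chosen for all divergence-free $\ww$ in a $C^\infty$ neighbourhood of zero, in such a way that $\VV[0]=0$ and $\VV[s\ww]$ is smooth in $(s,\xx)$ for small $s$. This means that, near the state of rest, the Navier--Stokes equations have a Lax pair of divergence-free fields with $L=(\om+\hh)\cdot\nabla$.

We use a theorem of Kocsard \cite[Theorem~A]{Kocsard}, obtained independently by Forni \cite{Forni}. Suppose that $M$ has positive first Betti number and that every smooth function on $M$ has the form $\hh(f)+\mathrm{const}$ with $f$ smooth. Then some diffeomorphism $M\to\T^3$ carries $\hh$ to a constant Diophantine field.

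\vskip 5 pt
\noindent
{\sc Theorem 4}.
{\it A divergence-free field $\hh$ is admissible if and only if some diffeomorphism $M\to\T^3$ carries it to a constant Diophantine field. Consequently, $M$ has an admissible field if and only if it is diffeomorphic to $\T^3$, whatever the metric.}

\vskip 5 pt
\noindent
{\it Proof.}
Call a field $\bs a$ exact if the form $i_{\bs a}\mu$ is exact. Both $\om$ and $\NN(\ww)$ are exact.

Suppose that $M=\T^3$, with any metric, and that $\hh$ is constant and Diophantine. The form $\mu$ is $\hh$-invariant, so it is a constant multiple of the standard volume form. Exact fields are then the divergence-free fields with zero mean. The construction of $\VV[\ww]$ in Theorem~2 used no other property of $\om$ and $\NN$. It depends smoothly on $\ww$ and gives $\VV[0]=0$, so $\hh$ is admissible. Every metric on $\T^3$ has such a field $\hh$, since by Moser's theorem \cite{Moser1965} a diffeomorphism makes its volume form constant.

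Conversely, let $\hh$ be admissible. Differentiating \eqref{drift} for $s\ww$ at $s=0$ gives a divergence-free field $\VV$ with $[\VV,\hh]=-\crl^3\ww$. By Hodge theory the curl is a bijection of the space of exact fields. So every exact field equals $[\VV,\hh]$ for some divergence-free $\VV$. Put $\Omega=i_{\hh}\mu$. Since $i_{[\VV,\hh]}\mu=d\,i_{\VV}\Omega$, for every 1-form $\varphi$ there is a field $\VV$ such that
\begin{equation}
d\,i_{\VV}\Omega=d\varphi,\qquad d\,i_{\VV}\mu=0.
\label{stable}
\end{equation}

First, $\hh$ has no zeros. Suppose that $\hh(\xx_0)=0$. Take local coordinates in which $\mu$ is standard, and put $S=D\hh(\xx_0)$. Every divergence-free germ $\NN$ extends to an exact field, and so has the form $[\VV,\hh]$. Constant germs show that $S$ is invertible. The germ $\NN=S\,(\xx-\xx_0)$ then gives $\kappa=3$ in \eqref{kappa} with $\BB=\hh$, a contradiction.

Second, choose $\varphi$ with $\varphi(\hh)=1$, take $\VV$ from \eqref{stable}, and put $\theta=\varphi-i_{\VV}\Omega$. Then $d\theta=0$ and $\theta(\hh)=1$, whence $\mu=\theta\wedge\Omega$. A nowhere vanishing 1-form on a closed manifold is not exact, so the first Betti number of $M$ is positive.

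Third, let $g$ be a function with $\int_Mg\,\mu=0$, and write $g\,\mu=d\chi$. Now put $\varphi=i_{\hh}\chi$. The 2-form $\chi-\theta\wedge\varphi$ is annihilated by $i_{\hh}$, so it equals $f\,\Omega$ for a function $f$. Therefore
\[
g\,\mu=\hh(f)\,\mu-\theta\wedge d\varphi.
\]
Take $\VV$ from \eqref{stable} for this $\varphi$. The form $i_{\VV}\mu=\theta(\VV)\,\Omega-\theta\wedge i_{\VV}\Omega$ is closed, which gives
\[
0=\hh\big(\theta(\VV)\big)\,\mu+\theta\wedge d\varphi.
\]
Adding the two identities, we obtain $g=\hh\big(f+\theta(\VV)\big)$. The theorem of Kocsard and Forni now completes the proof.
\hfill $\Box$


\end{document}
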